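\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{prob}{Problem}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On isometries between Banach lattices of the form $FBL[E]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $E$ is a real Banach lattice and $F$ is any real Banach space, then every lattice isometry between $FBL[F]$ and $FBL[E]$ comes from a linear isometry between $F$ and $E$. The same holds if $E$ is a Banach space with the complete continuity property, and in particular if $FBL[E]$ is projective. Both results follow from a representation theorem and a linearity criterion that are valid for all separable Banach spaces.
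\end{abstract}

\maketitle

\setlength{\parskip}{4mm}

\section{Introduction}

This paper deals with the question of whether a Banach space can be recovered, up to isometry, from the free Banach lattice that it generates. All spaces are real.

Free Banach lattices over sets were introduced by B. de Pagter and A. W. Wickstead \cite{dPW15}, and over Banach spaces by A. Avil\'es, J. Rodr\'iguez and P. Tradacete \cite{ART18}. Given a Banach space $E$ and $e\in E$, let $\delta_e(x)=x(e)$ for $x\in E^*$. Then $FBL[E]$ is the closure of the vector lattice of functions on $E^*$ generated by the $\delta_e$, under the norm
$$\norm{g}=\sup\set{\sum_{i=1}^n|g(x_i)| : n\in\nat,\ x_i\in E^*,\ \sup_{e\in B_E}\sum_{i=1}^n|x_i(e)|\leq 1}.$$
Its elements are positively homogeneous and weak$^*$-continuous on bounded sets. For every operator $U$ from $E$ into a Banach lattice there is a unique lattice homomorphism on $FBL[E]$ that sends $\delta_e$ to $Ue$, and it has the same norm as $U$. In particular, a linear isometry between two Banach spaces extends to a lattice isometry between their free Banach lattices. Isometries between two spaces are always understood to be surjective.

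\begin{defn}
A lattice isometry $T\colon FBL[F]\To FBL[E]$ is \textit{induced} if there is a linear isometry $U\colon F\To E$ such that $T\delta_f=\delta_{Uf}$ for every $f\in F$. A Banach space $E$ is \textit{rigid} if, for every Banach space $F$, every lattice isometry $T\colon FBL[F]\To FBL[E]$ is induced.
\end{defn}

T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky proved that lattice isometries are induced when the duals are smooth \cite[Section 10.3]{OTTT}. Their method, based on semi-inner products, was adapted to free complex Banach lattices in \cite{dHT} and to free Banach $f$-algebras in \cite{MT}, again for smooth duals. Further information when the dual is strictly convex was obtained by N. J. Laustsen and P. Tradacete \cite[Section 6]{LT}. Such assumptions leave out $L_1[0,1]$, $C[0,1]$ and many other function spaces. Our main result needs no condition on the geometry of the norm:

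\begin{thm}\label{TheoremLattices}
Every Banach lattice is rigid.
\end{thm}

Thus two Banach lattices have lattice isometric free Banach lattices if, and only if, they are isometric as Banach spaces, and the group of lattice isometries of $FBL[E]$ is the group of linear isometries of the Banach lattice $E$. Since nothing is assumed about $F$, it also follows that one can tell from $FBL[F]$ whether $F$ is isometric to a Banach lattice.

Our second result covers spaces that need not carry any order. Recall that $E$ has the \textit{complete continuity property} if every operator from $L_1[0,1]$ into $E$ maps weakly compact sets to norm compact sets. Spaces with the Radon--Nikod\'ym property and spaces with the Schur property are examples, see \cite{Girardi}.

\begin{thm}\label{TheoremCCP}
Every Banach space with the complete continuity property is rigid.
\end{thm}

A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an showed that $E$ has the Schur property whenever $FBL[E]$ is $\lambda$-projective for some $\lambda$ \cite[Theorem 1.3]{AMRA20}. Hence:

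\begin{cor}
If $FBL[E]$ is $\lambda$-projective for some $\lambda$, then $E$ is rigid. In particular, $FBL[E]$ determines $E$ up to isometry.
\end{cor}

A lattice isometry $T\colon FBL[F]\To FBL[E]$ is the composition operator with a bijection $\Phi\colon E^*\To F^*$ \cite[Section 10]{OTTT}, and $T$ is induced exactly when $\Phi$ is linear. The difficulty is that $\Phi$ is not known to be norm continuous. Both theorems rest on the following description of $\Phi$. By a \textit{sign} we mean a measurable function with values in $\set{-1,1}$.

\begin{thm}\label{TheoremGeneral}
Let $E$ and $F$ be separable Banach spaces and let $T\colon FBL[F]\To FBL[E]$ be a lattice isometry. There are a finite measure $\mu$ and quotient maps from $L_1(\mu)$ onto $E$ and $F$, whose adjoints identify $E^*$ and $F^*$ isometrically with subspaces $X$ and $Y$ of $L_\infty(\mu)$, such that:
\begin{enumerate}
\item $|\Phi x|=|x|$ almost everywhere, for every $x\in X$.
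\item Let $\mathcal B$ be the $\sigma$-algebra of the sets $C$ with $\one_CX\subset X$. Then $T$ is induced if, and only if, there is a finite measurable partition $\mathcal P$ such that for every $x\in X$ we have $\Phi x=\eps x$ for some $(\mathcal B\vee\mathcal P)$-measurable sign $\eps$.
\end{enumerate}
\end{thm}

The two parts of this theorem are proved in Sections \ref{SectionRepresentation} and \ref{SectionCriterion}. Theorem \ref{TheoremCCP} is proved in Section \ref{SectionCCP} and Theorem \ref{TheoremLattices} in Section \ref{SectionLattices}. We have not been able to decide whether every Banach space is rigid. In Section \ref{SectionProblems} we show that this cannot be settled using only that $\Phi$ is weak$^*$-continuous on bounded sets and preserves the weak $\ell_1$-norms of finite families: on $L_\infty[0,1]$ there is a nonlinear bijection with these properties.

\section{Representation of lattice isometries}\label{SectionRepresentation}

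Fix a lattice isometry $T\colon FBL[F]\To FBL[E]$ between free Banach lattices over nonzero spaces, and write $X=E^*$, $Y=F^*$. The map $\Phi\colon X\To Y$ is defined by $(\Phi x)(f)=(T\delta_f)(x)$. We have $Tg=g\circ\Phi$ for all $g\in FBL[F]$, because this is true for the generators. The map $\Psi$ associated with $T^{-1}$ is the inverse of $\Phi$. Both maps are positively homogeneous, preserve norms and are weak$^*$-continuous on bounded sets. If $\Phi$ is additive, then it is linear, so it is the adjoint of a linear isometry $U\colon F\To E$ and $T$ is induced. The converse is clear.

The first lemma is known, see \cite{Troitsky} and \cite{Oikhberg}. We include the argument.

\begin{lem}\label{LemmaDomination}
For $g\in FBL[E]$ and $\eta>0$ there are $e_i\in E$, $i\in\nat$, such that $|g|\leq\sum_i|\delta_{e_i}|$ pointwise and $\sum_i\norm{e_i}<\norm g+\eta$.
\end{lem}

\begin{proof}
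On the vector lattice $V$ generated by the $\delta_e$, let $p(g)$ be the infimum of $\sum_i\norm{e_i}$ over the finite families with $|g|\leq\sum_i|\delta_{e_i}|$. This is a lattice norm, $p\geq\norm{\cdot}$ and $p(\delta_e)=\norm e$. The universal property, applied to the completion of $(V,p)$, gives $p\leq\norm{\cdot}$. For a general $g$, write $g=\sum_ng_n$ with $g_n\in V$ and $\sum_n\norm{g_n}<\norm g+\eta$.
\end{proof}

\begin{lem}\label{LemmaSeparable}
It is enough to prove Theorems \ref{TheoremLattices} and \ref{TheoremCCP} for lattice isometries $T$ with $E$ and $F$ separable.
\end{lem}

\begin{proof}
For a subspace $E_0\subset E$, let $Z(E_0)$ be the closed sublattice of $FBL[E]$ generated by $\set{\delta_e:e\in E_0}$, and likewise in $F$. Let $f\in F$. Closing off countably many times, we find separable closed subspaces $E_0\subset E$ and $F_0\subset F$, with $f\in F_0$, such that $T(Z(F_0))=Z(E_0)$ and the following holds. For every lattice-linear expression $g$ with rational coefficients in the elements of a fixed countable dense subset of $E_0$, and every $\eta>0$, the vectors in Lemma \ref{LemmaDomination} can be taken in $E_0$; and the same for $F_0$. If $E$ is a Banach lattice, we also make $E_0$ a sublattice.

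The canonical homomorphisms $FBL[E_0]\To Z(E_0)$ and $FBL[F_0]\To Z(F_0)$ are then isometries, so $T$ restricts to a lattice isometry from $FBL[F_0]$ onto $FBL[E_0]$. The complete continuity property passes to subspaces. The separable case thus shows that $T\delta_f$ is a linear function on $E^*$. As $f$ was arbitrary, $\Phi$ is linear.
\end{proof}

From now on $E$ and $F$ are separable. For $v\in E$ put $\hat v=\delta_v$, and for $v\in F$ put $\hat v=T\delta_v$. In both cases $\hat v\in FBL[E]$ and $\norm{\hat v}=\norm v$. An absolutely summable family $(w_i)$ in $E$ or in $F$ \textit{dominates} $v$ if $|\hat v|\leq\sum_i|\hat w_i|$ pointwise on $X$. We shall use three facts:
\begin{enumerate}[(D1)]
\item If $(w_i)$ dominates $v$, then $\norm v\leq\sum_i\norm{w_i}$.
\item Given $v\in E\cup F$ and $\eta>0$, each of the spaces $E$ and $F$ contains a family that dominates $v$ and satisfies $\sum_i\norm{w_i}\leq(1+\eta)\norm v$. This is Lemma \ref{LemmaDomination}.
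\item If $(w_i)$ dominates $v$ and all these vectors lie in the same space, then $v=\sum_ic_iw_i$ with $|c_i|\leq1$. This is the Hahn--Banach theorem in $\ell_1$.
\end{enumerate}

We construct vectors $v_\sigma$, indexed by the nonempty finite sequences $\sigma=(\sigma_1,\ldots,\sigma_k)$ of natural numbers. The length $k=|\sigma|$ is the \textit{level} of $\sigma$. The levels $k\equiv2 \pmod 3$ are \textit{$F$-levels}, and there $v_\sigma\in F$. The others are \textit{$E$-levels}, and there $v_\sigma\in E$. (Having two $E$-levels in a row only matters in Section \ref{SectionLattices}.) We require:
\begin{enumerate}[(T1)]
\item $v_{(n)}=2^{-n}e_n$, where every tail of $(e_n)$ is dense in the unit sphere of $E$.
\item The family $(v_{\sigma i})_{i\in\nat}$ of the \textit{children} of $v_\sigma$ dominates $v_\sigma$, and $\sum_i\norm{v_{\sigma i}}\leq(1+2^{-|\sigma|-\sigma_1})\norm{v_\sigma}$.
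\item If $l>|\sigma|$ is the next level of the same type as $|\sigma|$, then $v_\sigma=\sum_{\tau\supset\sigma,\,|\tau|=l}v_\tau$.
\end{enumerate}
To construct level $l$, first choose any families satisfying (T2), which is possible by (D2). If $\sigma$ lies in the last previous level of the same type, then $v_\sigma$ is dominated by its descendants in level $l$, so $v_\sigma=\sum_\tau c_\tau v_\tau$ by (D3). Now \textit{split} each $v_\tau$ into the two vectors $\frac{1+c_\tau}{2}v_\tau$ and $-\frac{1-c_\tau}{2}v_\tau$, and relabel. This gives (T3) and does not affect (T2).

Let $\Omega=\nat^\nat$ and let $[\sigma]$ be the set of sequences that extend $\sigma$. Put
$$\mu[\sigma]=\lim_{l\to\infty}\sum_{\tau\supset\sigma,\,|\tau|=l}\norm{v_\tau}.$$
The sums increase with $l$ by (D1), and $\mu[(n)]\leq2^{-n}\exp(2^{-n})$ by (T2). By monotone convergence $\mu[\sigma]=\sum_i\mu[\sigma i]$, so $\mu$ extends to a finite Borel measure on $\Omega$. Since $\norm{v_\sigma}\leq\mu[\sigma]$, condition (T3) gives contractions $A\colon L_1(\mu)\To E$ and $B\colon L_1(\mu)\To F$ that send $\one_{[\sigma]}$ to $v_\sigma$ at the $E$-levels and at the $F$-levels, respectively. Let $\Ex_k$ be the conditional expectation with respect to the sets $[\sigma]$ of level $k$.

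\begin{prop}\label{PropositionModel}
The operators $A^*$ and $B^*$ are isometric embeddings, and $|A^*x|=|B^*\Phi x|$ for all $x\in X$. If $k$ is an $E$-level and $l>k$ is an $F$-level, then
\begin{equation}\label{EqMonotone}
\norm{\Ex_kA^*x}_1\leq\norm{\Ex_lB^*\Phi x}_1\qquad\text{for all }x\in X.
\end{equation}
\end{prop}

\begin{proof}
The number $\hat v_\sigma(x)$ equals $\int_{[\sigma]}A^*x\,d\mu$ at the $E$-levels and $\int_{[\sigma]}B^*\Phi x\,d\mu$ at the $F$-levels. So (T2) yields $|\Ex_kA^*x|\leq\Ex_k|\Ex_lB^*\Phi x|$. This proves \eqref{EqMonotone} and, by martingale convergence, that $|A^*x|\leq|B^*\Phi x|$. The opposite inequality is proved in the same way. Finally, $\norm{A^*x}_\infty\geq|x(e_n)|\exp(-2^{-n})$ for all $n$. Hence $A^*$ is isometric, and so is $B^*$ because $\Phi$ is onto and preserves norms.
\end{proof}

This proves part (1) of Theorem \ref{TheoremGeneral}. We identify $X$ and $Y$ with their images, which are weak$^*$-closed subspaces of $L_\infty(\mu)$ and carry the relative weak$^*$ topology. We also discard from $\Omega$ the essentially largest set on which all the elements of $X$ vanish. This does not change the integrals $\int_{[\sigma]}x\,d\mu$ and $\int_{[\sigma]}y\,d\mu$, nor the validity of Proposition \ref{PropositionModel}.

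\begin{lem}\label{LemmaGeneric}
Let $U_i\colon X\To L_\infty(\mu)$, $i\in\nat$, be operators and let $K$ be a closed convex cone with $X=K-K$. The set of those $x\in K$ such that $\supp U_iz\subset\supp U_ix$ almost everywhere, for all $i\in\nat$ and $z\in X$, is norm dense in $K$.
\end{lem}

\begin{proof}
Fix $i$. For $x,z\in X$ we have $\supp U_i(x+tz)=\supp U_ix\cup\supp U_iz$ for all but countably many $t$. So the lower semicontinuous function $x\mapsto\mu(\supp U_ix)$ has the same supremum $M$ on $K$ as on $X$, and for each $\eta>0$ it exceeds $M-\eta$ on a dense open subset of $K$. By Baire's theorem it equals $M$ on a dense $G_\delta$ subset of $K$. At such points the support contains all the others. Intersect over $i$.
\end{proof}

In particular, the $x\in X$ with \textit{full support}, that is, with $x\neq0$ almost everywhere, are dense in $X$. For such an $x$ we write $\eps_x$ for the sign $\Phi x/x$.

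\begin{lem}\label{LemmaContinuity}
If $(x_n)$ is bounded in $X$ and $\norm{x_n-x}_1\to0$, then $\norm{\Phi x_n-\Phi x}_1\to0$. The same holds for $\Psi$.
\end{lem}

\begin{proof}
We have $x_n\to x$ weak$^*$, so $\Phi x_n\to\Phi x$ weakly in $L_2(\mu)$. Moreover, $\norm{\Phi x_n}_2=\norm{x_n}_2\to\norm x_2=\norm{\Phi x}_2$. So the convergence holds in the norm of $L_2(\mu)$.
\end{proof}

\section{A criterion for linearity}\label{SectionCriterion}

Let $\mathcal B$ be the family of measurable sets $C$ with $\one_CX\subset X$. It is a $\sigma$-algebra because $X$ is weak$^*$-closed. A sign $\eps$ is $\mathcal B$-measurable if, and only if, $\eps X\subset X$.

If $\Phi$ is linear and $x_0$ has full support, then polarizing the identity $(\Phi x)^2=x^2$ gives $\Phi x\cdot\Phi x_0=xx_0$, so $\Phi x=\eps_{x_0}x$ for every $x$. This is one implication in part (2) of Theorem \ref{TheoremGeneral}. The other is contained in the next proposition, which holds for any choice of the vectors $v_\sigma$. The proof uses random sampling in the manner of Maurey's empirical method \cite{Pisier}.

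\begin{prop}\label{PropositionCriterion}
Suppose that there is a finite measurable partition $\mathcal P$ of $\Omega$ such that, for every $x$ in a norm dense subset of $X$, we have $\Phi x=\eps x$ for some $(\mathcal B\vee\mathcal P)$-measurable sign $\eps$. Then $\Phi$ is linear.
\end{prop}

\begin{proof}
Write $\mathcal B'=\mathcal B\vee\mathcal P$. The hypothesis extends to every $x\in X$. Indeed, if $x_n\to x$ in norm and $\Phi x_n=\eps_nx_n$, then a weak$^*$ cluster point $\eps$ of $(\eps_n)$ is $\mathcal B'$-measurable and satisfies $\Phi x=\eps x$. Thus $|\eps|=1$ on $\supp x$, and we can redefine $\eps$ as $1$ where $|\eps|<1$.

The main part of the proof is to show that
\begin{equation}\label{EqLocal}
\one_C\Phi u=\Phi(\one_Cu)\qquad\text{for all }C\in\mathcal B,\ u\in X.
\end{equation}
We may assume that $\nu=|u|\mu$ is a probability. Given $N\in\nat$ and a finite partition $\mathcal D\subset\mathcal B$ that refines $\set{C,\Omega\setminus C}$, choose $D_1,\ldots,D_N\in\mathcal D$ independently, taking each $D$ with probability $\nu(D)$, and put
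$$\xi=\frac1N\sum_{j=1}^N\frac{\one_{D_j}}{\nu(D_j)}.$$
We denote by $\mathbf E$ the expectation with respect to this choice. Note that $\xi X\subset X$, and that $\mathbf E\xi=1$ almost everywhere on $\supp u$.

\emph{Step 1. If $g\in FBL[E]$ and $z$ is $u$ or $\one_Cu$, then $\mathbf E|g(\xi z)-g(z)|\to0$ as $N\to\infty$, uniformly in $\mathcal D$.}

Let $\eta>0$. Choose $g_0$ with $\norm{g-g_0}<\eta$ that is a lattice-linear expression in finitely many functions $\delta_{Ab_i}$, where $b_i\in L_\infty(\mu)$. By Lemma \ref{LemmaDomination}, and since $A$ is a quotient map, there is $m\in L_1(\mu)_+$ with $\norm m_1<\eta$ and $|(g-g_0)(x)|\leq\int m|x|\,d\mu$ for all $x\in X$. Each $\int b_i\xi z\,d\mu$ is the average of $N$ independent variables that are bounded by $\norm{b_i}_\infty$ and have mean $\int b_iz\,d\mu$. Therefore
$$\mathbf E|g(\xi z)-g(z)|\leq2\eta\norm u_\infty+KN^{-1/2},$$
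where $K$ depends only on the expression chosen for $g_0$.

\emph{Step 2. For fixed $N$, the number $\mathbf E\norm{\one_C\Phi(\xi u)-\Phi(\xi\one_Cu)}_1$ can be made arbitrarily small by the choice of $\mathcal D$.}

Let $\eta>0$. Choose an $E$-level $k$ and a function $h=\Ex_kh$ with $|h|\leq1$ and $\int(|u|-hu)\,d\mu<\eta$. Let $l>k$ be an $F$-level. For $|\sigma|=l$, let $p_\sigma$ be the conditional expectation of $\one_{[\sigma]}\sign u$ with respect to $\mathcal B'$ and the measure $\nu$. Then $p=(p_\sigma)_\sigma$ takes values in the unit ball of $\ell_1$, and for every bounded $\mathcal B'$-measurable function $\psi$,
$$\norm{\Ex_l(\psi u)}_1=\norm{\int\psi p\,d\nu}_{\ell_1}.$$
Choose $\mathcal D$ so that the conditional expectation $\bar p$ of $p$ with respect to $\mathcal D\vee\mathcal P$ and $\nu$ satisfies $\int\norm{p-\bar p}_{\ell_1}d\nu<\eta$. The random variable
$$R=\int\xi(|u|-hu)\,d\mu+\int\xi\norm{p-\bar p}_{\ell_1}d\nu$$
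has $\mathbf ER<2\eta$.

For $t\in[0,1]$, let $\xi_t=\xi(\one_C+t\one_{\Omega\setminus C})$ and write $\Phi(\xi_tu)=\eps_t\xi_tu$ with a $\mathcal B'$-measurable sign $\eps_t$. The function $\xi_t$ takes a constant value $\xi_t(G)$ on each cell $G$ of $\mathcal D\vee\mathcal P$, and $0\leq\xi_t\leq\xi$. By \eqref{EqMonotone},
$$\int h\xi_tu\,d\mu\leq\norm{\int\eps_t\xi_tp\,d\nu}_{\ell_1}\leq\sum_G\xi_t(G)\Big|\int_G\eps_t\,d\nu\Big|+\int\xi\norm{p-\bar p}_{\ell_1}d\nu.$$
Consequently,
\begin{equation}\label{EqCells}
\sum_G\xi_t(G)\Big(\nu(G)-\Big|\int_G\eps_t\,d\nu\Big|\Big)\leq R\qquad\text{for all }t\in[0,1].
\end{equation}
Let $G\subset C$ be a cell with $\xi(G)\nu(G)>R$. The function $t\mapsto\xi(G)\int_G\eps_t\,d\nu=\int_G\Phi(\xi_tu)\sign u\,d\mu$ is continuous, and by \eqref{EqCells} it never vanishes. So it has the same sign at $0$ and at $1$, which gives
$$\int_G|\eps_0-\eps_1|\,d\nu\leq2\nu(G)-\Big|\int_G\eps_0\,d\nu\Big|-\Big|\int_G\eps_1\,d\nu\Big|.$$
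By \eqref{EqCells}, these cells contribute at most $2R$ altogether to $\int_C\xi|\eps_0-\eps_1|\,d\nu$. Each of the other cells in $C$ contributes at most $2R$, and $\xi$ is nonzero on at most $N|\mathcal P|$ cells. Hence
$$\norm{\one_C\Phi(\xi u)-\Phi(\xi\one_Cu)}_1=\int_C\xi|\eps_0-\eps_1|\,d\nu\leq2(1+N|\mathcal P|)R,$$
and Step 2 follows.

Now let $\varphi\in L_\infty(\mu)$ and consider $g=T\delta_{B(\varphi\one_C)}$, so that $g(x)=\int_C\varphi\,\Phi x\,d\mu$. Taking first $N$ large and then a suitable $\mathcal D$, the two steps give $g(u)=g(\one_Cu)$. As $\Phi(\one_Cu)$ vanishes outside $C$, this proves \eqref{EqLocal}.

\emph{Step 3. $\Phi$ is linear.}

Decompose $\Omega$ into countably many atoms of $\mathcal B$ and a set $\Omega_c\in\mathcal B$ on which $\mathcal B$ is nonatomic. There are subsets $C_n\in\mathcal B$ of $\Omega_c$ with $\one_{C_n}\to\frac12\one_{\Omega_c}$ weak$^*$. By \eqref{EqLocal}, for $x,z\in X$,
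$$\Phi(\one_{C_n}x+\one_{\Omega_c\setminus C_n}z)=\one_{C_n}\Phi x+\one_{\Omega_c\setminus C_n}\Phi z.$$
Passing to the limit and using \eqref{EqLocal} again, we see that $x\mapsto\one_{\Omega_c}\Phi x$ is additive.

Let $G$ be the intersection of an atom of $\mathcal B$ with a member of $\mathcal P$, and let $X_0=\set{x\in X:\one_Gx=0}$. For $x\notin X_0$ we have $\one_G\Phi x=s(x)\one_Gx$ with $s(x)\in\set{-1,1}$, and $s$ is norm continuous by Lemma \ref{LemmaContinuity}. If $X_0$ has codimension at least two, then $X\setminus X_0$ is connected and $s$ is constant. If it has codimension one and $s$ were not constant, then all the functions $\one_G\Phi x$ would be nonnegative multiples of a single nonzero function. This is impossible because $\Phi(X)=Y=-Y$. So $x\mapsto\one_G\Phi x$ is linear in all cases.
\end{proof}

\section{Spaces with the complete continuity property}\label{SectionCCP}

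Suppose that $E$ has the complete continuity property. The space $L_1(\mu)$ is complemented in $L_1[0,1]$, and the unit ball of $L_\infty(\mu)$ is weakly compact in it, so $A$ maps this ball to a compact set. Thus every weak$^*$-null sequence in $X$ tends to $0$ in $L_1(\mu)$. The same is true in $Y$, because $\Psi$ preserves moduli and is weak$^*$-continuous on bounded sets. It follows that for every $\eta>0$ there are $f_1,\ldots,f_r\in F$ such that
\begin{equation}\label{EqCompact}
\norm y_1\leq\eta\norm y_\infty+\sum_{i=1}^r|y(f_i)|\qquad\text{for all }y\in Y,
\end{equation}
and similarly in $X$.

\begin{lem}\label{LemmaCCP}
If $x_0\in X$ has full support, then $\eps_{x_0}X=Y$.
\end{lem}

\begin{proof}
Put $y_0=\Phi x_0$ and let $z\in X$ be nonzero. We show that $\eps_{x_0}z\in Y$. The inclusion $\eps_{x_0}Y\subset X$ is obtained by exchanging the roles of $\Phi$ and $\Psi$.

Fix $s\in(0,1)$ and $n\in\nat$. For $1\leq j\leq n$ define
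$$y_j=\frac12\Big(y_{j-1}+\Phi\Big(\Psi y_{j-1}+\frac{2s}{n}z\Big)\Big),\qquad b_j=y_j-y_{j-1}.$$
Choose signs $\eps_j$ with $y_j=\eps_j\Psi y_j$, so that $\eps_0=\eps_{x_0}$. Since $\Phi$ preserves moduli, at almost every point one of the following alternatives holds:
\begin{enumerate}[(a)]
\item $b_j=\frac sn\eps_{j-1}z$;
\item $b_j=-y_{j-1}-\frac sn\eps_{j-1}z$ and $y_j=-\frac sn\eps_{j-1}z$.
\end{enumerate}
In both cases $|y_j|+|b_j|\leq|y_{j-1}|+\frac{2s}n|z|$. Hence
\begin{equation}\label{EqConservation}
|y_j|+\sum_{i\leq j}|b_i|\leq|y_0|+2s|z|\qquad\text{for all }j\leq n.
\end{equation}

We claim that $M_n=\max_{j\leq n}|b_j|$ tends to $0$ in $L_1(\mu)$ as $n\to\infty$. The map $\Phi$ is uniformly weak$^*$-continuous on balls, so $\max_j|b_j(f)|\to0$ for each $f\in F$. By \eqref{EqConservation} the sums $\sum_j|b_j(f)|$ are bounded, and so $\sum_jb_j(f)^2\to0$. Let $r_j$ be independent symmetric random variables with values $\pm1$. The sums $\sum_jr_jb_j$ are uniformly bounded in $Y$, and \eqref{EqCompact} gives $\mathbf E\|\sum_jr_jb_j\|_1\to0$. Since $M_n\leq\mathbf E|\sum_jr_jb_j|$ pointwise, the claim follows.

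Let $G=\set{|y_0|>s|z|}$ and $N_n=G\cap\set{M_n\geq|y_0|-s|z|}$. By the claim, $\mu(N_n)\to0$. If $j$ is the first index for which (a) fails at a point of $G$, then $|b_j|\geq|y_0|-s|z|$ there. So (a) always holds on $G\setminus N_n$, and
$$\frac{y_n-y_0}{s}=\frac1n\sum_{j=0}^{n-1}\eps_jz\qquad\text{on }G\setminus N_n.$$
Using \eqref{EqConservation} outside $G$, we also get $|y_j-y_0|\leq3s|z|$ on $\Omega\setminus N_n$. In particular, $\max_j\norm{y_j-y_0}_1\leq4s\norm z_1$ when $n$ is large. By Lemma \ref{LemmaContinuity}, and because $y_0$ has full support, it follows that $\max_j\norm{\eps_j-\eps_0}_1\leq\beta(s)$ for large $n$, where $\beta(s)\to0$ as $s\to0$.

Let $d_s\in Y$ be a weak$^*$ cluster point of $(y_n-y_0)/s$ as $n\to\infty$. Then $|d_s|\leq3|z|$ and
$$\norm{d_s-\eps_0z}_1\leq\beta(s)\norm z_\infty+4\int_{\set{|y_0|\leq s|z|}}|z|\,d\mu.$$
Thus $d_s\to\eps_0z$ weak$^*$ as $s\to0$, and $\eps_0z\in Y$.
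\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCCP}]
By Lemma \ref{LemmaSeparable} we can work in the separable setting. Fix $x'\in X$ with full support. For every $x$ with full support, Lemma \ref{LemmaCCP} gives $\eps_x\eps_{x'}X=X$, so $\eps_x\eps_{x'}$ is $\mathcal B$-measurable. Apply Proposition \ref{PropositionCriterion} to the partition determined by $\eps_{x'}$.
\end{proof}

\section{Banach lattices}\label{SectionLattices}

In this section $E$ is a separable Banach lattice. Take a dense sequence in $E$ and an element $u\geq0$ whose principal ideal contains it. By Kakutani's theorem applied to this ideal, $E$ is the completion of a space $C(S)$, with $S$ compact and metrizable, under a lattice norm. Multiplication by $\varphi\in C(S)$ extends to an operator on $E$ of norm at most $\norm\varphi_\infty$. The dual $X$ is the space of signed Borel measures $x$ on $S$ for which
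$$\norm x=\sup\set{\int|\psi|\,d|x|:\psi\in C(S),\ \norm\psi_E\leq1}$$
is finite. Every $e\in E$ defines an element of $L_1(|x|)$, and $x(e)=\int e\,dx$. If $\varphi$ is a bounded Borel function on $S$, then $\varphi x\in X$ and $\norm{\varphi x}\leq\norm\varphi_\infty\norm x$. To avoid confusion, in this section $x$ stands for the measure on $S$, and we write $\tilde x=A^*x$ for the corresponding function on $\Omega$.

Let $\mathcal A$ be the algebra of sets generated by a countable base of $S$, and let $\Gamma=\set{1-2\cdot\one_Q:Q\in\mathcal A}$. For each $\gamma\in\Gamma$ fix continuous functions $\varphi_n\colon S\To[-1,1]$ that converge pointwise to $\gamma$. We will first choose the vectors $v_\sigma$ so that $y\mapsto|\widetilde{\gamma\Psi y}|$ is the modulus of a linear map for every $\gamma\in\Gamma$. This will allow us to differentiate $\Psi$ at almost every point of $\Omega$ and to verify the hypothesis of Proposition \ref{PropositionCriterion}.

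Enumerate $\Gamma$ as $(\gamma_j)_{j\geq1}$, with each element repeated infinitely often. We specify the children of $v_\sigma$ when $|\sigma|=3j$. Let $(\varphi_n)$ be the sequence attached to $\gamma_j$, and let $\eta>0$ satisfy $(1+\eta)^2+\eta\leq1+2^{-|\sigma|-\sigma_1}$. Since $\varphi_n^2\to1$ weakly in $C(S)$, Mazur's theorem provides finitely many convex coefficients $a_n$, with $n\geq j$, such that $\|1-\sum_na_n\varphi_n^2\|_\infty\leq\eta$. By (D2), with this $\eta$, choose a family $(f_{np})_p$ in $F$ that dominates $a_n\varphi_nv_\sigma$, and families $(h_{npq})_q$ in $E$ that dominate $f_{np}$. Put $\varphi_n^\pm=\varphi_n\pm(1-|\varphi_n|)$, so that
$$\varphi_n^++\varphi_n^-=2\varphi_n\qquad\text{and}\qquad\max(|\varphi_n^+|,|\varphi_n^-|)=1.$$
The children of $v_\sigma$, before splitting, are the vectors
$$\tfrac12\varphi_n^\pm h_{npq}\qquad\text{and}\qquad\Big(1-\sum_na_n\varphi_n^2\Big)v_\sigma.$$
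By (D3), $a_n\varphi_nv_\sigma=\sum_{p,q}c_{npq}h_{npq}$ with $|c_{npq}|\leq1$. Multiplying by $\varphi_n$ and adding over $n$, we see that these children dominate $v_\sigma$. So (T2) holds. The remaining levels are chosen in any way.

For $x\in X$, the operator $\varphi\mapsto\widetilde{\varphi x}$ from $C(S)$ to $L_\infty(\mu)$ has norm at most $\norm x$. As $C(S)$ is separable, it is given by a measurable family of signed measures $m_x^\omega$ on $S$, of norm at most $\norm x$:
$$\widetilde{\varphi x}(\omega)=m_x^\omega(\varphi)\qquad\text{for almost every }\omega\in\Omega.$$
This formula is preserved under bounded pointwise limits, so it holds for all bounded Borel functions $\varphi$. In particular $m^\omega_{\varphi x}=\varphi m_x^\omega$ almost everywhere. Let $\nu_x=\int|m_x^\omega|\,d\mu(\omega)$, a finite measure on $S$. At an $E$-level $k$ the measure $v_\sigma x$ equals $\int_{[\sigma]}m_x^\omega\,d\mu(\omega)$, and so
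\begin{equation}\label{EqVariation}
\sum_{|\sigma|=k}\int\chi|v_\sigma|\,d|x|\leq\int\chi\,d\nu_x\qquad\text{for every Borel function }\chi\geq0.
\end{equation}

\begin{lem}\label{LemmaReflections}
For every $\gamma\in\Gamma$ there is a linear map $\ell_\gamma\colon Y\To L_\infty(\mu)$ such that $|\widetilde{\gamma x}|=|\ell_\gamma(\Phi x)|$ for all $x\in X$.
\end{lem}

\begin{proof}
Limits in $j$ are taken along the indices with $\gamma_j=\gamma$. For $|\sigma|=3j$ and each pair $(n,p)$, let $C$ be the union of the sets $[\sigma i]$ for which the child $v_{\sigma i}$ arises from one of the $h_{npq}$, and write $f_C=f_{np}$. Put the remaining children of $v_\sigma$ in one more cell $C$, with $f_C=0$. We obtain a partition $\mathcal C_j$ of $\Omega$ that refines level $3j$. If $\mu(C)=0$, then the children in $C$ vanish and so does $f_C$. Define a linear map by $L_jy=\sum_Cy(f_C)\mu(C)^{-1}\one_C$, the sum running over the cells of positive measure.

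Fix $x\in X$. Let $\chi_j=\sup_{n\geq j}|\gamma-\varphi_n|$ and $\beta_j=\int\chi_j\,d\nu_x$, so that $\beta_j\to0$. By the choice of the $f_{np}$ and \eqref{EqVariation},
\begin{equation}\label{EqLower}
\norm{L_j\Phi x}_1\geq\sum_{|\sigma|=3j}\sum_na_n|x(\varphi_nv_\sigma)|\geq\norm{\Ex_{3j}\widetilde{\gamma x}}_1-\beta_j.
\end{equation}
On the other hand, for $h=h_{npq}$ we have $|1-\gamma\varphi_n|\leq\chi_j$ and $|h|\leq|\varphi_n^+h|+|\varphi_n^-h|$, so
$$|x(h)|\leq\sum_\pm\big|(\gamma x)(\tfrac12\varphi_n^\pm h)\big|+2\sum_\pm\int\chi_j\,\big|\tfrac12\varphi_n^\pm h\big|\,d|x|.$$
Splitting does not change the right-hand side. Add over $q$ and use \eqref{EqVariation} at level $3j+1$. We get $|(\Phi x)(f_C)|\leq\int_C|\widetilde{\gamma x}|\,d\mu+r_C$, where $r_C\geq0$ and $\sum_Cr_C\leq2\beta_j$. In other words, if $g_j$ is the conditional expectation of $|\widetilde{\gamma x}|$ with respect to $\mathcal C_j$, then
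$$\norm{(|L_j\Phi x|-g_j)^+}_1\leq2\beta_j.$$
Together with \eqref{EqLower} and martingale convergence, this shows that $|L_j\Phi x|\to|\widetilde{\gamma x}|$ in $L_1(\mu)$.

Since $\gamma X=X$, there is $y_0\in Y$ such that $\widetilde{\gamma\Psi y_0}$ has full support. For every $y\in Y$, the functions
$$4\,L_jy\cdot L_jy_0=|L_j(y+y_0)|^2-|L_j(y-y_0)|^2$$
converge in measure. Hence $\ell_\gamma(y)=\lim_j\sign(L_jy_0)L_jy$ exists in measure, and it has the required properties.
\end{proof}

For $\gamma=1$ we take $\ell_1(y)=y$. The next lemma is an elementary instance of real phase retrieval.

\begin{lem}\label{LemmaPhase}
Let $a$ and $b$ be finitely additive real functions on $\mathcal A$ with $|a(\gamma)|=|b(\gamma)|$ for all $\gamma\in\Gamma$. If $a$ is nonzero on three disjoint sets, then $b=a$ or $b=-a$.
\end{lem}

\begin{proof}
Take a finite partition of $S$ in $\mathcal A$ that refines those three sets, and let $a_i$ and $b_i$ be the values on its members. We may assume that $a_1a_2a_3\neq0$. Since $(\sum_is_ia_i)^2=(\sum_is_ib_i)^2$ for all $s_i=\pm1$, we have $a_ia_j=b_ib_j$ for $i\neq j$. The first three indices give $b_1=\pm a_1$, and then $b_i=\pm a_i$ for every $i$, with the same sign. The sign does not change when the partition is refined.
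\end{proof}

Call $x\in X$ \textit{regular} if it satisfies the conclusion of Lemma \ref{LemmaGeneric} for all the operators $z\mapsto\widetilde{\one_Qz}$ and $z\mapsto\widetilde{\gamma z}$, where $Q\in\mathcal A$ and $\gamma\in\Gamma$. Regular elements are dense in $X$, and positive regular elements are dense in $X_+$. Let $x$ be regular. Then, for almost every $\omega$, we have $m_x^\omega(\gamma)\neq0$ for all $\gamma\in\Gamma$. Moreover, for each $z\in X$ we have $\supp m_z^\omega\subset\supp m_x^\omega$ almost everywhere. So the set $S_\omega=\supp m_x^\omega$ does not depend on the regular element $x$, apart from a null set of $\omega$'s. If $S_\omega$ has at least three points, then $m_x^\omega$ is nonzero on three disjoint members of $\mathcal A$. For regular $x$, define the signs
$$\eps_{x,\gamma}=\widetilde{\gamma x}/\ell_\gamma(\Phi x),\qquad\text{so that }\eps_{x,1}=\eps_x.$$

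\begin{lem}\label{LemmaDerivative}
Let $x$ be regular and let $w\in Y$. There are $d_n\in X$ such that, for almost every $\omega$, the sequence of measures $m_{d_n}^\omega$ is eventually constant, and its final value $c^\omega$ satisfies
$$c^\omega(\gamma)=\eps_{x,\gamma}(\omega)\,\ell_\gamma(w)(\omega)\qquad\text{for all }\gamma\in\Gamma.$$
\end{lem}

\begin{proof}
Define $c^\omega(\gamma)$ by the formula in the statement. Take positive numbers $t_n\to0$ and let $x_n=\Psi(\Phi x+t_nw)$. We omit $\omega$ from the notation. By Lemma \ref{LemmaReflections}, almost everywhere,
\begin{equation}\label{EqModuli}
|m_{x_n}(\gamma)|=|m_x(\gamma)+t_nc(\gamma)|\qquad\text{for all }n\in\nat,\ \gamma\in\Gamma.
\end{equation}

We first show that, along a subsequence, almost everywhere $m_{x_n}(\gamma)\to m_x(\gamma)$ for all $\gamma$. By Lemma \ref{LemmaContinuity} we may assume this for $\gamma=1$. Let $b$ be a pointwise cluster point on $\mathcal A$ of the bounded sequence $(m_{x_n})$. Then $|b(\gamma)|=|m_x(\gamma)|$ for all $\gamma$, and $b(1)=m_x(1)\neq0$. If $S_\omega$ is a single point, then $b=m_x$. If it has at least three points, then $b=m_x$ by Lemma \ref{LemmaPhase}.

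If $S_\omega$ has two points, then $b$ is either $m_x$ or the measure $\bar m_x$ obtained by exchanging the two masses of $m_x$. These masses are different because $x$ is regular. For $\varphi\in C(S)$, let $\Delta_\varphi=\bar m_x(\varphi)-m_x(\varphi)$ where $S_\omega$ has two points, and $\Delta_\varphi=0$ elsewhere. On the set $\set{|\Delta_\varphi|>\eta}$, where $\eta>0$, the functions $(\widetilde{\varphi x_n}-\widetilde{\varphi x})/\Delta_\varphi$ are uniformly bounded, and their distance to $\set{0,1}$ tends to $0$ almost everywhere. They also tend to $0$ weak$^*$, because multiplication by $\varphi$ is weak$^*$-continuous on $X$. Hence they tend to $0$ in measure. Use countably many $\varphi$ that separate the points of $S$, and pass to a diagonal subsequence. Then $\bar m_x$ is almost never a cluster point, and the assertion is proved.

Since $m_x(\gamma)\neq0$, it now follows from \eqref{EqModuli} that for each $\gamma$ we have $m_{x_n}(\gamma)=m_x(\gamma)+t_nc(\gamma)$ when $n$ is large. In particular, $c$ is the pointwise limit of $(m_{x_n}-m_x)/t_n$, so it defines a finitely additive function on $\mathcal A$. We claim that $m_{x_n}=m_x+t_nc$ for all large $n$. If $S_\omega$ has at most two points, only finitely many $\gamma$ have to be checked. Otherwise $m_x+t_nc$ is nonzero on three disjoint sets for large $n$, so $m_{x_n}=\pm(m_x+t_nc)$ by \eqref{EqModuli} and Lemma \ref{LemmaPhase}. Evaluating at $\gamma=1$ shows that the sign is eventually positive. Take $d_n=(x_n-x)/t_n$.
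\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLattices}]
By Lemma \ref{LemmaSeparable} we can work in the setting of this section. Let $z$ be a positive regular element. If $S_\omega$ has exactly two points, let $\kappa(\omega)$ be the sign of the product of the two masses of $m_z^\omega$. Put $\kappa(\omega)=1$ otherwise. The sign $\kappa$ does not depend on $z$, because two positive regular elements have nonnegative densities with respect to their sum.

Fix regular elements $x$ and $x'$, and put $\tau_\gamma=\eps_{x,\gamma}\eps_{x',\gamma}$. Let $\rho(\omega)=1$ if $\tau_\gamma(\omega)=\tau_1(\omega)$ for all $\gamma\in\Gamma$, and $\rho(\omega)=-1$ otherwise. Define
$$\theta=\tau_1\ \text{ on }\set{\rho=1},\qquad\theta=\tau_1\kappa\ \text{ on }\set{\rho=-1}.$$
We are going to prove that $\theta$ and $\rho$ are $\mathcal B$-measurable.

Let $z$ be any positive regular element. Apply Lemma \ref{LemmaDerivative}, with $w=\Phi z$, to $x$ and to $x'$. We obtain $d_n$, $c$ and $d_n'$, $c'$ such that, almost everywhere,
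$$|c(\gamma)|=|c'(\gamma)|=|m_z(\gamma)|\neq0,\qquad c'(\gamma)=\tau_\gamma c(\gamma)\qquad\text{for all }\gamma\in\Gamma.$$
Choose $\lambda\in X_+$ with respect to which $z$ and all the $d_n$ and $d_n'$ have bounded Borel densities. Call $D_n$ and $D_n'$ the densities of $d_n$ and $d_n'$. Define Borel functions $R$ and $R'$ on $S$ as follows. Let $R=\lim_n\sign(D_nD_n')$ where this limit exists, and $R=0$ elsewhere. Let $R'=1$ where $|D_n|=|D_n'|$ for all large $n$, and $R'=-1$ elsewhere. For almost every $\omega$ we have $c=D_nm_\lambda$ and $c'=D_n'm_\lambda$ for all large $n$. We distinguish two cases.

Suppose that $S_\omega$ does not have exactly two points. Then $c=\pm m_z$ and $c'=\pm m_z$, by Lemma \ref{LemmaPhase} or trivially. So $c'=\tau_1c$ and $\rho(\omega)=1$. Moreover $R=\tau_1(\omega)$ and $R'=1$ almost everywhere with respect to $|m_z|$.

Suppose that $S_\omega$ has two points. Let $(\alpha_1,\alpha_2)$ and $(c_1,c_2)$ be the masses of $m_z$ and $c$. From $|c_1\pm c_2|=|\alpha_1\pm\alpha_2|\neq0$ we get $c_1c_2=\alpha_1\alpha_2\neq0$ and $|c_1|\neq|c_2|$. If $\rho(\omega)=1$, then $c'=\tau_1c$, so $R=\tau_1(\omega)$ and $R'=1$ at both points. If $\rho(\omega)=-1$, then the masses of $c'$ are $\tau_1(c_2,c_1)$, so $R=\tau_1(\omega)\kappa(\omega)$ and $R'=-1$ at both points.

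In every case $m_z^\omega(R)=\theta(\omega)m_z^\omega(1)$ and $m_z^\omega(R')=\rho(\omega)m_z^\omega(1)$. That is,
$$\theta\tilde z=\widetilde{Rz}\qquad\text{and}\qquad\rho\tilde z=\widetilde{R'z}.$$
The signs $\theta$ and $\rho$ do not depend on $z$, and the positive regular elements span a dense subspace of $X$. So multiplication by $\theta$ and by $\rho$ leaves $A^*X$ invariant, and both signs are $\mathcal B$-measurable.

Keep $x'$ fixed and let $\mathcal P$ be the finite partition determined by $\kappa$ and $\eps_{x'}$. We have shown that $\eps_x=\tau_1\eps_{x'}$ is $(\mathcal B\vee\mathcal P)$-measurable for every regular $x$. By Proposition \ref{PropositionCriterion}, $\Phi$ is linear.
\end{proof}

\section{Problems}\label{SectionProblems}

The main question that we leave open is the general case.

\begin{prob}
Is every Banach space rigid? If not, does $FBL[E]$ at least determine $E$ up to isometry?
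\end{prob}

By the proof of Lemma \ref{LemmaSeparable}, a nonrigid space would yield a separable one, to which Theorem \ref{TheoremGeneral} applies. The following example shows that part (1) of that theorem and weak$^*$-continuity do not suffice for linearity, even when $E=F=L_1[0,1]$.

\begin{exa}
For a nonzero $x\in L_\infty[0,1]$ and $s\in[0,1]$, let
$$H_x(s)=\iint_{0<a<b<s}\Big|\int_a^bx\Big|\,da\,db-\iint_{s<a<b<1}\Big|\int_a^bx\Big|\,da\,db.$$
We have $H_x(0)<0<H_x(1)$, and the derivative $\int_0^1|\int_s^bx|\,db$ of $H_x$ is strictly positive. So $H_x$ has a unique zero $s(x)$. Let $\Phi x$ be equal to $x$ on $[0,s(x)]$ and to $-x$ on $(s(x),1]$, and let $\Phi0=0$. Then $s(\Phi x)=s(x)$, so $\Phi$ is a positively homogeneous involution with $|\Phi x|=|x|$. In particular, it preserves the weak $\ell_1$-norm $\|\sum_i|x_i|\|_\infty$ of every finite family.

A bounded sequence converges weak$^*$ if, and only if, its primitives converge uniformly. It follows that $s(\cdot)$ is weak$^*$-continuous on bounded sets away from $0$, and that $\Phi$ is weak$^*$-continuous on bounded sets. Finally, $\Phi$ is not linear, because $s(\one_{[0,1]})=1/2$ while $0<s(\one_{[0,1/2]})<1/2$. By Theorem \ref{TheoremLattices}, composition with $\Phi$ does not map $FBL[L_1[0,1]]$ into itself.
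\end{exa}

Section \ref{SectionLattices} uses the multiplication operators of $E$ in an essential way, and these do not pass to complemented subspaces. So we may ask:

\begin{prob}
Is every $1$-complemented subspace of a Banach lattice rigid? Is $L_1[0,1]/N$ rigid for every reflexive subspace $N$?
\end{prob}

\end{document}
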